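# Branching rules for the partition complex beyond Young subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arone and Brantner decomposed the partition complex $|\Pi_n|$ under Young subgroups of $\Sigma_n$. Their rule gives no information about transitive subgroups. We prove an integral, unstable branching rule, with explicit summands and a closed formula for the multiplicities, for every subgroup that acts as a nilpotent group on at least one orbit. This includes all Sylow subgroups. For an arbitrary subgroup we classify the indecomposable stable summands at each prime $p$, apart from those that vanish on all $p$-subgroups. As a consequence we determine the vertices and sources of all summands of the Lie module, answering questions of Bryant, Danz, Erdmann and Müller.

## 1. Introduction

Let $X_n=|\Pi_n|$ be the order complex of the proper nontrivial partitions of $\mathbf n=\{1,\dots,n\}$. It is homotopy equivalent to a wedge of $(n-1)!$ spheres $S^{n-3}$. The integral Lie representation is $\mathrm{Lie}_n\cong\tilde H^{n-3}(X_n)\otimes\mathrm{sgn}$; see [AB, §4].

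We write $Y^\diamond$ for the unreduced suspension, pointed at a pole, so that $\emptyset^\diamond=S^0$. We put $\mathrm{Ind}_H^GY=G_+\wedge_HY$ and $W_G(H)=N_G(H)/H$.

### Previous results

The best branching rule known to me is the main theorem of Arone and Brantner [AB], which refines a stable result of Arone and Kankaanrinta [AK]. For $G=\Sigma_{n_1}\times\dots\times\Sigma_{n_k}$ with $k\ge2$, it is a simple $G$-homotopy equivalence
$$X_n\simeq\bigvee_{a\mid\gcd(n_i)}\ \bigvee_{B(n_1/a,\dots,n_k/a)}\mathrm{Ind}_{\Sigma_a}^G\Big(\Sigma^{-1}(S^{n/a-1})^{\wedge a}\wedge X_a^\diamond\Big).\tag{1}$$
Here $B(\dots)$ is a set of Lyndon words and $\Sigma_a$ is embedded diagonally. The summands with $a=1$ are $G_+\wedge S^{n-3}$.

Formula (1) applies only to intransitive groups, and it leaves the spaces $X_a$ undecomposed. For transitive groups there are results on fixed points and Bredon homology [ADL, AB], and on $X_p/C_p$ [Do], but I know of no general branching rule.

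The question was open even for the Lie module in characteristic $p$. When $p^2\nmid n$, its nonprojective summands were described in [ES] and its Sylow restriction in [ET]. Building on [BS], Bryant, Danz, Erdmann and Müller [BDEM] reduced the determination of vertices and sources to $n=p^a$, and treated $n=8,9$ by computer. They asked whether the projective-free part for $n=p^a$ is always indecomposable. They also asked whether it is an endo-$p$-permutation module with regular elementary abelian vertex, and what its source is.

### New results

Call $E\le\Sigma_n$ **basic** if it is abelian of squarefree exponent and acts freely on $\mathbf n$. The trivial group is basic. Write $E=\prod_pE_p$ with $E_p\cong\mathbb F_p^{k_p}$, and put
$$m(E)=\frac n{|E|},\qquad \ell(E)=\sum_pk_p,\qquad d(E)=m(E)+\ell(E)-3,$$
$$b(E)=(m(E)-1)!\;|E|^{m(E)-1}\prod_pp^{\binom{k_p}2}.$$

For a finite vector space $U$, let $K(U)$ be the simplicial complex of subsets of $U$ whose complement affinely spans $U$. Let $J(U)$ be the complex of subsets that do not affinely span $U$. The empty set never spans. The group $U$ acts on both complexes by translation. Put $\mathrm{Af}(U)=\tilde H_{\dim U-1}(J(U);\mathbb Z)$.

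Let $\bar\rho(E_p)$ be the reduced real regular representation of $E_p$. Define a representation $V_E$ of $E$, with $V_E^E=0$, by
$$\mathbb R^n\cong\mathbb R^{m(E)}\oplus\bigoplus_p\bar\rho(E_p)\oplus V_E .$$
Our building blocks are the pointed $E$-spaces
$$A_E=S^{d(E)}\wedge S^{V_E}\wedge\bigwedge_{p\,\mid\,|E|}K(E_p)^\diamond .$$
For a basic $E\le G\le\Sigma_n$, with $\mu$ the Möbius function, put
$$c_G(E)=\frac1{|N_G(E)|}\sum_{\substack{g\in G\\ \langle E,g\rangle\text{ basic}}}\mu\big(|\langle E,g\rangle:E|\big)\,b(\langle E,g\rangle).$$

**Theorem A.** *Let $n\ge2$, and suppose that $G\le\Sigma_n$ induces a nilpotent permutation group on at least one of its orbits. There is a pointed $G$-homotopy equivalence*
$$X_n\simeq\bigvee_{(E)}\ \bigvee_{c_G(E)}\mathrm{Ind}_E^GA_E,$$
*where $E$ runs over the conjugacy classes of basic subgroups of $G$. If $n=2$, or if $n$ is prime and $G$ is transitive, replace $X_n$ by $X_n^\diamond$ and $A_E$ by $\Sigma A_E$.*

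In the exceptional cases $X_n$ has no fixed point, and $\Sigma A_E$ means that $d(E)\ge-1$ is raised by one. Theorem A also decomposes the strict quotient $X_n/G$ as a wedge of the spaces $A_E/E$.

The next theorem applies to all subgroups, including Young subgroups, wreath products and $\Sigma_n$ itself.

**Theorem B.** *Let $n\ge2$, let $G\le\Sigma_n$ be arbitrary, and let $p$ be prime. In genuine $G$-spectra,*
$$(\Sigma^\infty X_n^\diamond)^\wedge_p\simeq\mathbf R\vee\bigvee_{(E)}\bigvee_M\mathbf X(E,M),$$
*where $\mathbf R$ is contractible on restriction to every $p$-subgroup. Here $E$ runs over the classes of basic $p$-subgroups of $G$. The module $M$ runs, with multiplicity, over the indecomposable projective summands of the $\mathbb F_pW_G(E)$-module $\tilde H_{d(E)}(X_n^E;\mathbb F_p)$.*

*Each $\mathbf X(E,M)$ is an indecomposable retract of $(\Sigma^\infty\mathrm{Ind}_E^G\Sigma A_E)^\wedge_p$. Two of them are equivalent exactly when they have the same $E$ and isomorphic $M$. For $G=\Sigma_n$, the modules $M$ correspond, with multiplicity, to the indecomposable projective summands of $\mathrm{Lie}_{n/|E|}\otimes\mathbb F_p$.*

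**Theorem C.** *Let $F$ be a field of characteristic $p$.*

1. *For $G$ as in Theorem A, there is an isomorphism of $\mathbb ZG$-modules*
$$\mathrm{Lie}_n\cong\bigoplus_{(E)}\Big(\mathrm{Ind}_E^G\bigotimes_{q\,\mid\,|E|}\mathrm{Af}(E_q)\Big)^{\oplus c_G(E)}.$$
2. *The module $\mathrm{Lie}_n\otimes F$ is endo-$p$-permutation. For any $G\le\Sigma_n$, each indecomposable $FG$-summand has a basic vertex $E\cong\mathbb F_p^k$. Its source is $\mathrm{Af}(E)\otimes F$, of dimension $\prod_{i=1}^k(p^i-1)$.*
3. *For $G=\Sigma_n$, the summands with vertex $E$ correspond, with multiplicity, to the indecomposable projective summands of $\mathrm{Lie}_{n/|E|}\otimes F$. For $a\ge1$, the projective-free part of $\mathrm{Lie}_{p^a}\otimes F$ is indecomposable if and only if $a=1$ or $p^a\in\{4,8,9\}$.*
4. *Let $p\mid n$, and let $P\le\Sigma_n$ be a $p$-group with $\nu$ fixed-point-free elements of order $p$. For $G=P$, the summands in part 1 are indecomposable over $F$. The projective-free part of the restriction has dimension $\nu\,p^{n/p-1}(n/p-1)!$.*

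**Examples.** For $D_8=\Sigma_2\wr\Sigma_2$ and the regular Klein group $V_4$, Theorem A gives $X_4\simeq\mathrm{Ind}_{V_4}^{D_8}V_4^\diamond$. This is indecomposable, so the splitting (1) does not extend to normalisers of Young subgroups.

For the regular group $C_6\le\Sigma_6$, the multiplicities for $E=C_6,C_3,C_2,1$ are $1,1,2,18$. They account for $2+4+6+108=5!$ spheres. Part 2 of Theorem C gives the source dimensions $21$ and $16$ found by computer for $n=8,9$.

**Scope.** We do not claim that the equivalence in Theorem A is simple. For groups outside Theorem A our decomposition is stable and $p$-complete, and its multiplicities are expressed through projective summands.

The proof of Theorem A builds a map one orbit type at a time, in the manner of Swan and of tom Dieck and Petrie. A lower bound on the multiplicities lets us use Bass's stable range theorem to make this map an integral equivalence.

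## 2. Fixed points

We use the Björner–Walker complementation formula in Welker's equivariant form [AB, §3]. Suppose a finite group acts on a finite lattice with proper part $\bar L$. If $x\in\bar L$ is fixed and its complements form an antichain, then equivariantly
$$|\bar L|\simeq\bigvee_{y\text{ complement of }x}|\bar L_{<y}|^\diamond\wedge|\bar L_{>y}|^\diamond.\tag{2}$$

For a finite group $W$, a **free $d$-bouquet** is a finite, possibly empty, wedge of copies of $W_+\wedge S^d$. For $D=\prod_p\mathbb F_p^{r_p}$, put $s(D)=\prod_p\prod_{i=1}^{r_p}(p^i-1)$.

**Lemma 2.1.** *If $E$ is basic and $Q\le E$, then $A_E^Q$ has dimension $d(Q)$ and is homotopy equivalent to a wedge of $s(E/Q)$ spheres of that dimension. Moreover $A_E^E=S^{d(E)}$.*

*Proof.* Let $U=\mathbb F_p^k$. Taking affine spans identifies $J(U)$, up to homotopy, with the poset of nonempty proper affine subspaces. The complements of the point $0$ are the $p^k-1$ hyperplanes missing it. By (2) and induction, $J(U)$ is a wedge of $s(U)$ spheres $S^{k-1}$.

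The complex $K(U)$ is the independence complex of the dual of the affine matroid on $U$. It is therefore shellable [Bj], of dimension $p^k-k-2$. It is also the Alexander dual of $J(U)$, so
$$\tilde H^{p^k-k-2}(K(U))\cong\mathrm{Af}(U)\otimes\det\bar\rho(U).\tag{3}$$
Thus $K(U)$ is a wedge of $s(U)$ top-dimensional spheres.

A union of cosets of $R\le U$ spans $U$ exactly when its image spans $U/R$. Hence $K(U)^R\cong K(U/R)$ and $J(U)^R\cong J(U/R)$. Let $r_p$ be the rank of $E_p/Q_p$. Then
$$A_E^Q=S^{d(E)}\wedge S^{V_E^Q}\wedge\bigwedge_pK(E_p/Q_p)^\diamond,\qquad \dim V_E^Q=m(Q)-m(E)-\sum_p(p^{r_p}-1).\tag{4}$$
The factor $K(E_p/Q_p)^\diamond$ has dimension $p^{r_p}-r_p-1$. The dimensions add up to $d(Q)$. ∎

We need three facts from [AB, §6] about a subgroup $H\le\Sigma_n$.

* If the orbits of $H$ are not all isomorphic, then $X_n^H$ is contractible.
* If $H$ is transitive with point stabiliser $H_0$, then $X_n^H$ is the order complex of the open subgroup interval $(H_0,H)$.
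* If $H$ has $m\ge2$ isomorphic orbits of size $a\ge2$, then, equivariantly for $W_{\Sigma_n}(H)$,
$$X_n^H\simeq\mathrm{Ind}_{W_{\Sigma_a}(H)\times\Sigma_m}^{W_{\Sigma_n}(H)}\big((X_a^H)^\diamond\wedge X_m^\diamond\big).\tag{5}$$

For a nontrivial basic $Q$, the space $X_{|Q|}^Q$ is the order complex $\mathcal T(Q)$ of proper nontrivial subgroups of $Q$. The Weyl groups are
$$W_{\Sigma_{|Q|}}(Q)=\mathrm{Aut}\,Q,\qquad W_{\Sigma_n}(Q)=(Q^m/Q)\rtimes(\mathrm{Aut}\,Q\times\Sigma_m),$$
where $Q$ sits diagonally in $Q^m$. If $C<Q$ is a proper subgroup of prime order $p$, then (2) gives
$$\mathcal T(Q)\simeq\bigvee_{D:\ Q=C\times D}\mathcal T(D)^\diamond,\tag{6}$$
with $p^{k_p-1}$ summands. So $\mathcal T(Q)$ is a wedge of $\prod_pp^{\binom{k_p}2}$ spheres of dimension $\ell(Q)-2$.

The next lemma is known for $p$-groups [ADL, AB].

**Lemma 2.2.** *Let $H\le\Sigma_n$ be nilpotent. If $H$ is basic, then $X_n^H$ is a wedge of $b(H)$ spheres of dimension $d(H)$. Otherwise $X_n^H$ is contractible.*

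*Proof.* The basic case follows from (5) and (6). For the other case, the facts above reduce us to transitive $H$.

If the Frattini subgroup $\Phi$ of $H$ is trivial, then $H$ is abelian of squarefree exponent. It is then regular, hence basic. So $\Phi\neq1$, and $\Phi\not\le H_0$ because the action is faithful. The inequalities $R\le R\Phi\ge H_0\Phi$ now contract the interval $(H_0,H)$. ∎

**Standing notation.** Until §5.4, unless stated otherwise, $n\ge3$ and $G\le\Sigma_n$ is nilpotent and not transitive of prime degree. Put $X=X_n$. Then $d(E)\ge0$ for all basic $E\le G$, and Lemma 2.2 lets us choose a basepoint $x_0\in X^G$.

For a basic $Q\le G$ we write $m=m(Q)$, $\ell=\ell(Q)$, $d=d(Q)$ and $W=W_G(Q)$. The group $W$ acts on $\mathbf m=\mathbf n/Q$. Let $\Gamma\le\Sigma_m$ be its image.

**Lemma 2.3.** *If $m=1$, then $X^Q$ is $W$-equivalent to a free $d$-bouquet. If $m\ge2$ and $Q\ne1$, then*
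$$X^Q\simeq_WT_+\wedge S^{\ell-1}\wedge X_m^\diamond$$
*for a nonempty finite $W$-set $T$ whose stabilisers act faithfully on $\mathbf m$.*

*Proof.* Let $\Theta$ be the image of $W$ in $\mathrm{Aut}\,Q$. Since $G$ is nilpotent, so is $Q\rtimes\Theta$. For any such pair $(Q,\Theta)$ we claim that $\mathcal T(Q)^\diamond$ is a free $(\ell-1)$-bouquet for $\Theta$, and that $\mathcal T(Q)$ is a free $(\ell-2)$-bouquet if $\ell\ge2$.

If $\ell=1$, then $\Theta=1$ and $\mathcal T(Q)^\diamond=S^0$. Otherwise choose $C$ in (6) to be fixed pointwise by $\Theta$. The stabiliser of a complement $D$ acts faithfully on $D$, so the claim follows by induction. This settles $m=1$.

For $m\ge2$, restrict (5) to $\hat W=(Q^m/Q)\rtimes(\Theta\times\Gamma)$, which contains $W$. By the claim we obtain the stated form, with $T$ a nonempty union of copies of $\hat W/\Gamma$. ∎

**Lemma 2.4.** *If $m\le4$, then $(X^Q,x_0)$ is pointed $W$-equivalent to one of the following:*

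* **(a)** *a free $d$-bouquet;*
* **(b)** *a space $T_+\wedge S^e\wedge B$, where the stabilisers of the finite $W$-set $T$ act freely on $\mathbf m$. Here $(B,e)=(S^0,d)$ if $m=2$, and $(B,e)=(\mathbf m^\diamond,d-1)$ if $m=3,4$.*

*Proof.* We use Lemma 2.3 when $Q\ne1$, and $X^Q=X_m$ when $Q=1$. The cases $m=1,2$ are immediate.

If $m\ge3$ and $\Gamma$ fixes a point of $\mathbf m$, then $X_m\simeq_\Gamma(\Sigma_{m-1})_+\wedge S^{m-3}$ by (1). This gives (a).

Since $\Gamma$ is nilpotent, two cases remain. In the first, $m=3$, $\Gamma=C_3$ and $Q\ne1$. Then $X_3\cong\mathbf m$, which gives (b).

In the second, $m=4$ and $\Gamma\le D_8$. In the graph $X_4$, collapse each edge joining $ij|k|l$ to $ij|kl$. The result is the complete bipartite graph on the three pairings and the four triples. As a $D_8$-set, the three pairings form $(D_8/V_4)_+$. Hence
$$X_4\simeq(D_8/V_4)_+*\mathbf m\simeq(D_8/V_4)_+\wedge\mathbf m^\diamond .$$
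Since $V_4$ acts freely on $\mathbf m$, this gives (b).

It remains to make the equivalence pointed. This is possible whenever $x_0$ maps into the basepoint component of the $W$-fixed set. If that fixed set is disconnected, the target is $T_+$ or $T_+\wedge\mathbf m^\diamond\simeq T_+*\mathbf m$ for a $W$-set $T$. Each component of the fixed set then contains a fixed point of $T_+$. Transposing two such points is a $W$-self-equivalence, so we can move the image of $x_0$ to the required component. ∎

## 3. The multiplicities

**Lemma 3.1.** *Let $G\le\Sigma_n$ be arbitrary and let $Q\le G$ be basic. Suppose numbers $c(E)$ satisfy*
$$b(R)=\sum_{R\le E\le G,\ E\text{ basic}}c(E)\,|W_G(E)|\,s(E/R)\tag{7}$$
*for every basic $R$ with $Q\le R\le G$. Then $c(Q)=c_G(Q)$.*

*Proof.* For an abelian group $D\ne1$ of squarefree exponent,
$$\sum_{x\in D}\mu(|x|)\,s(D/\langle x\rangle)=0 .$$
Indeed the sum is multiplicative over primes, and for $D=\mathbb F_p^k$ it equals $s(\mathbb F_p^k)-(p^k-1)s(\mathbb F_p^{k-1})=0$.

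Substitute (7), with $R=\langle Q,g\rangle$, into the sum defining $c_G(Q)$. All terms with $E>Q$ cancel. What remains is $c(Q)\,|W_G(Q)|\,|Q|=c(Q)\,|N_G(Q)|$. ∎

By Lemma 2.1, the right side of (7) counts the spheres in the $R$-fixed set of $\bigvee_{(E)}\bigvee_{c(E)}\mathrm{Ind}_E^GA_E$. So *any* decomposition of $X_n$ of this form has multiplicities $c_G(E)$.

**Lemma 3.2.** *In the standing notation, $c_G(Q)$ is an integer, and $c_G(Q)\ge2$ if $m\ge5$.*

*Proof.* Let $N=\tilde H_d(X^Q;\mathbb Q)\otimes\mathrm{sgn}_{\mathbf m}$. Take $g\in N_G(Q)$ and put $H=\langle Q,g\rangle$. By the Lefschetz formula and Lemma 2.2, the trace of $g$ on $N$ vanishes unless $H$ is basic. If $H$ is basic and $r=|H:Q|$, the trace is
$$(-1)^{d(Q)+d(H)}(-1)^{m-m/r}\,b(H)=\mu(r)\,b(H).$$
Thus $c_G(Q)=\dim N^W$.

Let $m\ge5$. By Lemma 2.3 (or trivially if $Q=1$), the representation $N$ contains $\tilde H_{m-3}(X_m;\mathbb Q)\otimes\mathrm{sgn}$. The same trace computation for $\Gamma\le\Sigma_m$ gives
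$$c_G(Q)\ge c_\Gamma(1)=\frac1{|\Gamma|}\sum_{r\mid m}\mu(r)\,a_r\beta_r,\qquad\beta_r=\prod_{j=1}^{m/r-1}(m-jr).$$
Here $a_r$ counts the elements of $\Gamma$ all of whose cycles have length $r$. It suffices to show $c_\Gamma(1)>1$.

A nilpotent permutation group of degree $m$ has order at most $2^{m-1}$ [Di]. For $r\ge2$ we have $\beta_r\le(m-2)!!$. Hence
$$c_\Gamma(1)\ge(m-2)!!\left(\frac{(m-1)!!}{2^{m-1}}-1\right).$$
For $m\ge9$ the fraction is at least $3/2$, which is enough.

For $5\le m\le8$, only prime $r$ contribute negative terms. The elements of order $r$ in $\Gamma$ lie in a single Sylow subgroup of $\Sigma_m$. Counting in those Sylow subgroups gives the following bounds.

| $m$ | bounds on $a_r$ | lower bound for $c_\Gamma(1)$ |
|---|---|---|
| 5 | $a_5\le4$ | $(24-4)/16$ |
| 6 | $a_2\le3,\ a_3\le4$ | $(120-3\cdot8-4\cdot3)/32$ |
| 7 | $a_7\le6$ | $(720-6)/64$ |
| 8 | $a_2\le3^2+8=17$ | $(5040-17\cdot48)/128$ |

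Each lower bound exceeds $1$. ∎

## 4. A cancellation lemma

Let $\Lambda=\mathbb ZW$ for a finite group $W$. A *lattice* is a finitely generated $\mathbb Z$-free $\Lambda$-module. Every lattice $N$ satisfies $\mathrm{Ext}^1_\Lambda(N,\Lambda)=0$. In particular, a lattice of finite projective dimension is projective.

An element of a module is *unimodular* if some homomorphism to $\Lambda$ sends it to $1$. By Bass [Ba, §§4, 11], the ring $\Lambda$ has stable rank at most $2$. We use this in two forms.

* If $j\ge2$ and $(u_0,u)\in\Lambda\oplus\Lambda^j$ is unimodular, then $u+u_0v$ is unimodular for some $v\in\Lambda^j$.
* If $j\ge3$, then $\mathrm{Aut}(\Lambda^j)$ is transitive on unimodular elements.

**Lemma 4.1.** *Let $\phi:M\to N$ be a map of lattices, and let $c\ge2$. Suppose $\phi$ extends to a surjection $\pi:M\oplus\Lambda^{c+t}\to N$ whose kernel is free of rank $t$. Then there is an isomorphism $M\oplus\Lambda^c\to N$ whose restriction to $M$ differs from $\phi$ by a map factoring through a finitely generated free module.*

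*Proof.* We induct on $t$, the case $t=0$ being trivial. Let $t>0$, so that $j=c+t\ge3$.

The surjection $\pi$ splits, so the first basis vector $(x,u)$ of its kernel is unimodular. Hence $(\lambda(x),u)$ is unimodular for some $\lambda:M\to\Lambda$. Choose $v\in\Lambda^j$ and $\gamma\in\mathrm{Aut}(\Lambda^j)$ such that $\gamma(u+\lambda(x)v)$ is the last basis vector $e_j$. Define an automorphism of $M\oplus\Lambda^j$ by
$$\theta(y,w)=\big(y,\ \gamma(w+\lambda(y)v)\big).$$

On $M$, the map $\pi\theta^{-1}$ differs from $\phi$ by a map factoring through $\Lambda$. Its kernel has a basis beginning with $(x,e_j)$. Now
$$M\oplus\Lambda^j=(M\oplus\Lambda^{j-1})\oplus\Lambda\cdot(x,e_j).$$
So the restriction of $\pi\theta^{-1}$ to $M\oplus\Lambda^{j-1}$ is surjective, with kernel free of rank $t-1$. ∎

## 5. Proof of Theorem A

### 5.1. The induction

Keep the standing notation. Call a finite wedge $Y$ of spaces $\mathrm{Ind}_E^GA_E$ a *model*. Apart from the basepoint, every cell of a model has a basic isotropy group $H$ and dimension at most $d(H)$. The space $X^H$ is $(d(H)-1)$-connected. Consequently:

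> Every pointed $G$-map from a $G$-subcomplex of a model to $X$ extends over the model.

List the conjugacy classes of subgroups of $G$ in order of nonincreasing group order. We construct a model $Y$ and a pointed $G$-map $f:Y\to X$ inductively, starting from $Y=*$. At each stage, $Y$ uses only the classes already treated, and $f^H$ is a homotopy equivalence for every $H$ in those classes.

Let $Q$ represent the next class. If $Q$ is not basic, then $Y^Q=*$ and $X^Q$ is contractible, so there is nothing to do.

Suppose $Q$ is basic. The $W$-space $Y^Q$ is a wedge of spaces $\mathrm{Ind}_{E/Q}^WA_E^Q$ with $E>Q$ basic. Let $Z\subset Y^Q$ be its *singular set*, consisting of the basepoint and all points with nontrivial $W$-stabiliser.

**Claim.** *There are a free $d$-bouquet $\Omega$ and a pointed $W$-map $Y^Q\vee\Omega\to X^Q$ which agrees with $f$ on $Z$ and is a homotopy equivalence.*

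Granting the Claim, add to $Y$ one copy of $\mathrm{Ind}_Q^GA_Q$ for each copy of $W_+\wedge S^d$ in $\Omega$. The $Q$-fixed set of the new model is $Y^Q\vee\Omega$, and the earlier fixed sets are unchanged. Keep $f$ on the earlier fixed sets. Use the Claim and equivariance on the cells of type $G/Q$, and extend over the remaining cells.

At the end, $f$ is a $G$-homotopy equivalence by the equivariant Whitehead theorem. Lemma 3.1 identifies the multiplicities.

### 5.2. Proof of the Claim for $m\ge5$

Here $d\ge2$, and both $Y^Q$ and $X^Q$ are homotopy equivalent to wedges of $d$-spheres. Put $M=H_d(Y^Q)$ and $N=H_d(X^Q)=\pi_d(X^Q)$. For a basic $E>Q$,
$$d(Q)-d(E)\ge m/2-\log_2m>0 .$$
Thus $\dim Z<d$, while $\dim Y^Q\le d$.

Put $c=(\operatorname{rk}N-\operatorname{rk}M)/|W|$. This number and the multiplicities already chosen satisfy (7) for all basic $R\ge Q$. By Lemmas 3.1 and 3.2, $c=c_G(Q)\ge2$.

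Wedge a free $d$-bouquet onto $Y^Q$, and extend $f^Q$ so that it becomes surjective on $H_d$. Let $N'$ be the kernel. After cellular approximation, the mapping cone is a finite $W$-complex whose only reduced homology group is $N'$.

By induction, every nontrivial subgroup of $W$ has a contractible fixed set in this cone. So its singular set is acyclic. The cellular chains relative to the singular set form a finite complex of free $\Lambda$-modules whose only homology group is $N'$. Thus $N'$ is a lattice of finite projective dimension, hence projective. Taking Euler characteristics in $K_0(\Lambda)$ shows that it is stably free.

After adding spheres that map to the basepoint, we may assume that $N'$ is free, say of rank $t$. Comparing ranks, we have a surjection $M\oplus\Lambda^{c+t}\to N$. Lemma 4.1 gives an isomorphism
$$(f_*+\delta,\ \psi):M\oplus\Lambda^c\to N,$$
where $\delta$ factors through a finitely generated free module.

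Since $\dim Y^Q\le d$, the module $M$ is the group of cycles in the cellular chain group $C_d(Y^Q)$. The quotient $C_d(Y^Q)/M$ is a lattice, so $\delta$ extends to $\tilde\delta:C_d(Y^Q)\to N$.

The $d$-cells of $Y^Q$ are freely permuted and lie outside $Z$. Choose one cell $\sigma$ in each orbit, alter $f$ on it by $\tilde\delta(\sigma)\in\pi_d(X^Q)$, and extend equivariantly. This realises $f_*+\delta$ without changing $f|_Z$. Realise $\psi$ on $\Omega=\bigvee_cW_+\wedge S^d$.

The resulting map is a homology isomorphism of simply connected complexes, and hence a homotopy equivalence.

### 5.3. Proof of the Claim for $m\le4$

Apply Lemma 2.4. In case (a), $X^E$ is contractible whenever $Q<E\le N_G(Q)$. So $G$ has no basic subgroup $E>Q$. Thus $Y^Q=*$ and the Claim holds.

In case (b), let $h:X^Q\to T_+\wedge S^e\wedge B$ be the pointed equivalence. Write $T=T'\sqcup T''$, where $T''$ is the union of the free orbits. Because stabilisers act freely on $\mathbf m$, the singular set of the target is $T'_+\wedge S^e$. The map $hf$ restricts to
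$$\alpha:Z\to T'_+\wedge S^e .$$
By induction, $\alpha$ is an equivalence on the fixed sets of all nontrivial subgroups of $W$. Away from the basepoint, all isotropy groups on both sides are nontrivial. So $\alpha$ is a $W$-equivalence.

Smash $\alpha$ with $B$, add the identity on the $T''$-part, and compose with an inverse of $h$. This gives a $W$-equivalence
$$(Z\wedge B)\vee(T''_+\wedge S^e\wedge B)\to X^Q .\tag{8}$$
Its restriction to $Z=Z\wedge S^0$ is equivariantly homotopic to $f|_Z$. By homotopy extension we may assume the two are equal. The second summand in (8) is equivalent to a free $d$-bouquet.

It remains to compare $Z\wedge B$ with $Y^Q$. We have $K(\mathbb F_2)=\emptyset$, while $K(U)$ is the discrete set $U$ for $U=\mathbb F_3$ and $U=\mathbb F_2^2$. By (4), $V_E^Q=0$ except when $m=4$ and $|E:Q|=2$. In that case $V_E^Q$ is the sign representation, whose sphere is $(E/Q)^\diamond$. Hence, for every basic $E>Q$,
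$$A_E^Q=S^e\quad(m=2),\qquad A_E^Q=S^e\wedge(E/Q)^\diamond\quad(m=3,4).$$

For $m=2$ this gives $Z\wedge B=Y^Q$. For $m=3,4$, the set $\mathbf m$ is a free $E/Q$-set. So $\mathbf m^\diamond$ is obtained from the connected graph $(E/Q)^\diamond$ by attaching free orbits of $1$-cells. Relative to $(E/Q)^\diamond$, it is therefore equivalent to the wedge of $(E/Q)^\diamond$ with a free $1$-bouquet.

It follows that $Z\wedge B$ is $W$-equivalent, relative to $Z$, to the wedge of $Y^Q$ with a free $d$-bouquet. Together with (8), this proves the Claim.

### 5.4. The remaining groups

For $n=2$, and for $n=3$ with $G=C_3$, the suspended statement is immediate: $X_2^\diamond=S^0$ and $X_3^\diamond=K(\mathbb F_3)^\diamond$.

For $n=p\ge5$ and $G=C_p$, start with $Y=\Sigma A_G=K(G)^\diamond$. Extend the identity of the fixed set $S^0$ to a map $Y\to X_p^\diamond$. Then apply §5.2 to $Q=1$, with all dimensions raised by one. This completes the proof for nilpotent $G$.

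Finally, let $G$ be intransitive and induce a nilpotent group on an orbit of size $n_1$. Apply (1) to $\Sigma_{n_1}\times\Sigma_{n-n_1}$ and restrict to $G$. By the double coset formula, $X_n$ is a wedge of copies of $\mathrm{Ind}_1^GA_1$ and of spaces
$$\mathrm{Ind}_H^G\big(\Sigma^{-1}(S^{n/a-1})^{\wedge a}\wedge X_a^\diamond\big),\qquad a\ge2 .$$
Here $H$ is the intersection of $G$ with a conjugate of the diagonal $\Sigma_a$. It acts faithfully on the chosen orbit, so it is nilpotent.

Apply the nilpotent case to the $H$-space $X_a^\diamond$. Smashing with the displayed representation sphere turns $\Sigma A_E$, formed in $\Sigma_a$, into $A_E$, formed in $\Sigma_n$. So $X_n$ is equivalent to a model, and Lemma 3.1 gives the multiplicities. ∎

## 6. Proofs of Theorems B and C

Let $F$ be a field of characteristic $p$. A module is *$p$-permutation* if its restriction to each $p$-subgroup is a permutation module. A module $L$ is *endo-$p$-permutation* if $\mathrm{End}_F(L)$ is $p$-permutation. The Brauer quotient of a module $\mathcal A$ at a $p$-subgroup $Q$ is
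$$\mathcal A(Q)=\mathcal A^Q\Big/\sum_{R<Q}\mathrm{Tr}_R^Q\mathcal A^R,$$
with quotient map $\mathrm{Br}_Q$. We write $\{Z,Z\}^G$ for stable equivariant self-maps and $\Phi^Q$ for geometric fixed points.

The next proposition is a stable homotopy version of Rickard's theory of endosplit resolutions [Ri] and of Miller's criterion for them [Mi]. Part (a) also follows from a theorem of Yalçın [Ya]. Part (d) is an instance of the Puig correspondence [Th, §19].

**Proposition 6.1.** *Let $G$ be a finite group and $Z$ a finite pointed $G$-complex. Suppose that, for each $p$-subgroup $Q$, the space $Z^Q$ is equivalent to a possibly empty wedge of spheres of a single dimension. Put $L[Q]=\tilde H_*(Z^Q;F)$, $L=L[1]$ and $\mathcal A=\mathrm{End}_F(L)$. Then:*

* **(a)** *$\mathcal A$ is a $p$-permutation module.*
* **(b)** *The map $\{Z,Z\}^G\otimes F\to\mathcal A^G$ is surjective.*
* **(c)** *There is an isomorphism of $W_G(Q)$-algebras $\mathcal A(Q)\cong\mathrm{End}_F(L[Q])$ taking $\mathrm{Br}_Q(f_*)$ to $(\Phi^Qf)_*$.*
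* **(d)** *The indecomposable summands of $L$ with vertex $Q$ correspond bijectively, with multiplicity, to the indecomposable projective summands of the $FW_G(Q)$-module $L[Q]$.*

*Proof.* Let $P$ be a $p$-subgroup. Consider the self-dual $P$-spectrum $\mathbf M=DZ\wedge Z$, where $D$ denotes Spanier–Whitehead duality. Each $\Phi^Q\mathbf M=D(Z^Q)\wedge Z^Q$ is a wedge of $0$-spheres. By induction over the isotropy separation sequences, $\mathbf M$ is connective.

Choose a finite $P$-set $T$ and a map $\Sigma^\infty T_+\to\mathbf M$ that is surjective on $\pi_0^H$ for all $H\le P$. Its cofibre $\mathbf C$ has no equivariant homotopy in degrees $\le0$. Therefore
$$[\mathbf M,\mathbf C]^P=\pi_0^P(\mathbf M\wedge\mathbf C)=0,$$
so $\mathbf M$ is a retract of $\Sigma^\infty T_+$. Hence $\mathcal A=H_0(\mathbf M;F)$ is a summand of $F[T]$, which proves (a).

The map $\pi_0^P(-)\otimes F\to H_0(-;F)^P$ is surjective for $\Sigma^\infty T_+$, since transfers give the orbit sums. It is therefore surjective for $\mathbf M$. Taking $P$ to be Sylow and transferring to $G$ proves (b).

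For (c), take $P=Q$. Consider the natural maps from $\pi_0^Q(-)\otimes F$ to $H_0(-;F)(Q)$ and to $H_0(\Phi^Q(-);F)$. The group $\pi_0^Q(\Sigma^\infty T_+)$ is generated by the transfers $\mathrm{tr}_R^Q(t)$ with $t\in T^R$. Both maps send this generator to $t\in F[T^Q]$ if $R=Q$, and to $0$ otherwise.

So the two maps are surjective with the same kernel, and this passes to the retract $\mathbf M$. For $\mathbf M$ they are $N_G(Q)$-equivariant ring maps. This proves (c).

For (d), put $W=W_G(Q)$, $\mathcal B=\mathcal A^G$ and $\mathcal B'=\mathrm{End}_{FW}(L[Q])$. The map $\mathrm{Br}_Q:\mathcal B\to\mathcal B'$ sends the ideal $I=\mathrm{Tr}_Q^G\mathcal A^Q$ onto the ideal $I'=\mathrm{Tr}_1^W\mathcal A(Q)$ [Th, §11].

By Higman's criterion, the idempotents in $I'$ are those with projective image. A primitive idempotent $\epsilon\in\mathcal B$ has image with vertex $Q$ exactly when $\epsilon\in I$ and $\bar\epsilon:=\mathrm{Br}_Q(\epsilon)\ne0$ [Th, §18].

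Decompose $1\in\mathcal B$ into orthogonal primitive idempotents. If $\epsilon\notin I$, then $\epsilon I\epsilon$ is nilpotent. So is its image $\bar\epsilon I'\bar\epsilon$, and hence $\bar\epsilon L[Q]$ has no projective summand.

If $\epsilon,\eta\in I$, then $\epsilon\mathcal B\eta\to\bar\epsilon\mathcal B'\bar\eta$ is surjective. So $\bar\epsilon$ is zero or primitive. When $\bar\epsilon$ and $\bar\eta$ are nonzero, it also follows that $\bar\epsilon L[Q]\cong\bar\eta L[Q]$ exactly when $\epsilon L\cong\eta L$. ∎

**Lemma 6.2.** *For $E=\mathbb F_p^k$, the module $\mathrm{Af}(E)\otimes F$ is absolutely indecomposable with vertex $E$.*

*Proof.* Let $U=\mathbb F_p^r$ with $r\ge1$. By the Lefschetz formula, each nonzero element of $U$ has trace $-s(\mathbb F_p^{r-1})$ on $\mathrm{Af}(U)$. Since $s(U)=(p^r-1)s(\mathbb F_p^{r-1})$, this lattice has no nonzero invariants. The norm element therefore annihilates it, so $\mathrm{Af}(U)\otimes F$ has no projective summand.

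Now apply Proposition 6.1(d) to $Z=J(E)^\diamond$. Here $L[Q]=\mathrm{Af}(E/Q)\otimes F$. There is exactly one indecomposable summand, and it comes from $Q=E$. This holds for every $F$. ∎

**Proof of Theorem C.** By (3) and the definition of $V_E$,
$$\tilde H^{n-3}(A_E)\otimes\mathrm{sgn}\cong\bigotimes_q\mathrm{Af}(E_q).$$
So part 1 follows from Theorem A.

By Lemma 2.2, Proposition 6.1 applies to $Z=X_n^\diamond$ for every $G\le\Sigma_n$. We have $\mathrm{Lie}_n\otimes F\cong L^*\otimes\mathrm{sgn}$. Dualising and twisting preserve vertices and the endo-$p$-permutation property. Since $L[Q]=0$ unless $Q$ is basic, all vertices are basic.

A summand with vertex $E$ has a source that is a summand of $\mathrm{Res}_E(\mathrm{Lie}_n\otimes F)$ with vertex $E$. By part 1 for the group $E$, and Lemma 6.2, this source is $\mathrm{Af}(E)\otimes F$. This proves part 2.

For part 3, let $E\cong\mathbb F_p^k$ and $m=n/p^k$. Then $W_{\Sigma_n}(E)=O\rtimes H$, where $O=E^m/E$ and $H=GL_k(\mathbb F_p)\times\Sigma_m$. By (5) and the transitive case preceding it,
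$$L[E]\cong\mathrm{Ind}_H^{O\rtimes H}\big(\mathrm{St}_k\boxtimes(\mathrm{Lie}_m^*\otimes\mathrm{sgn}\otimes F)\big),$$
where $\mathrm{St}_k$ is the Steinberg module over $F$.

Taking $O$-coinvariants undoes this induction. It preserves projectivity, and it kills no nonzero module because $O$ is a $p$-group. So this induction preserves indecomposability, and it preserves and reflects both projectivity and isomorphism. The same is true of $\mathrm{St}_k\boxtimes-$, because $\mathrm{St}_k$ is projective and absolutely simple. Proposition 6.1(d) now gives the stated correspondence.

For $n=p^a$ there is thus exactly one summand with regular vertex. The other nonprojective summands correspond to the projective summands of $\mathrm{Lie}_{p^j}\otimes F$ with $1\le j<a$.

* For $p^j=2,3,4$ there are none, since $(p^j-1)!$ is smaller than the order of a Sylow $p$-subgroup.
* For $p^j=p\ge5$ there are some, since the projective-free part has dimension $p-1$ [ES; ET, §3].
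* For $p^j=8,9$ there are some, since the projective-free parts have dimensions $816<7!$ and $1683<8!$ [BDEM].

This proves part 3.

In part 4, the modules $\mathrm{Ind}_E^P(\mathrm{Af}(E)\otimes F)$ are indecomposable with vertex $E$, by Lemma 6.2 and Green's indecomposability theorem. So the projective-free part has dimension
$$(n-1)!-|P|\,c_P(1)=\nu\,p^{n/p-1}(n/p-1)!.\qquad∎$$

**Proof of Theorem B.** Take $F=\mathbb F_p$, and let $Z$ be any space as in Proposition 6.1. The endomorphism ring of $(\Sigma^\infty Z)^\wedge_p$ is $\{Z,Z\}^G\otimes\mathbb Z_p$, which is finitely generated over $\mathbb Z_p$. So this spectrum is a finite wedge of spectra with local endomorphism rings.

By Proposition 6.1(b), the mod $p$ homology of each summand is zero or indecomposable. For the same reason, two summands with nonzero homology are equivalent exactly when their homology modules are isomorphic.

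Let $\mathbf R$ be the wedge of the summands with zero homology, and let $Q$ be a $p$-subgroup. By Proposition 6.1(c), $\Phi^Q(\mathbf R/p)$ has zero mod $p$ homology. It is a retract of $\Sigma^\infty Z^Q/p$, so it is contractible. Hence $\mathbf R/p$ is contractible on restriction to every $p$-subgroup. The same holds for $\mathbf R$, since it is $p$-complete.

Now take $Z=X_n^\diamond$. Proposition 6.1(d) indexes the remaining summands by the pairs $(E,M)$. The description for $G=\Sigma_n$ was obtained in the proof of Theorem C.

By Theorem C(2), the homology of $\mathbf X(E,M)$ has source $\tilde H_*(\Sigma A_E;\mathbb F_p)$. It is therefore a summand of the homology of $\mathrm{Ind}_E^G\Sigma A_E$. By Lemmas 2.1 and 2.2, the wedge $X_n^\diamond\vee\mathrm{Ind}_E^G\Sigma A_E$ also satisfies the hypothesis of Proposition 6.1. Its indecomposable summands with nonzero homology are determined by that homology. So $\mathbf X(E,M)$ is a retract of $(\Sigma^\infty\mathrm{Ind}_E^G\Sigma A_E)^\wedge_p$. ∎
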